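\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{DML}{Dynamical Mordell--Lang Conjecture (DML Conjecture)}
\setlist[enumerate,1]{label=(\roman*)}

\title{\textbf{The DML(1) property for regular endomorphisms of affine spaces: a short $p$-adic proof of the $\mathbb{G}_m$-case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zheng proved that a curve with normalization $\mathbb{G}_m$ is periodic under a regular endomorphism $f$ of $\mathbb{A}_{\mathbb{C}}^N$ as soon as it contains infinitely many points of one orbit. We give a short proof. For a suitable prime $p$, Hensel's lemma shows that some point of the orbit has a preimage in $\mathbb{Z}_p^N$ under every iterate of $f$, and Skolem's method applies to any such point. The argument works for every finite endomorphism.
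\end{abstract}

\section{Introduction}

Varieties are complex unless another field is named, curves are closed and irreducible, and $\mathbb{N}$ contains $0$. We write $\mathcal{O}_f(x)=\{f^n(x)\mid n\in\mathbb{N}\}$ for the orbit of a point $x$ under an endomorphism $f$. A subvariety $V$ is \emph{$f$-periodic} if $f^k(V)\subseteq V$ for some $k\geq1$.

The following conjecture is due to Ghioca and Tucker \cite{GT09}.

\begin{DML}
If an orbit of an endomorphism $f$ of a quasi-projective variety contains a Zariski dense subset of an irreducible closed subvariety $V$ with $\dim V>0$, then $V$ is $f$-periodic.
\end{DML}

It has been proved in particular for
\begin{enumerate}
\item \'etale endomorphisms, by a $p$-adic method \cite{Bel06,BGT10};
\item all endomorphisms of $\mathbb{A}^2$ \cite{Xie17,Xie26}.
\end{enumerate}
Surveys can be found in \cite{BGT16,Xie26}. Our subject is the case of curves, for the class of maps studied in \cite{BJ00}.

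\begin{definition}
Following \cite{Xie26}, an endomorphism $f$ has the \emph{DML(1) property} if every curve that contains infinitely many points of a single $f$-orbit is $f$-periodic.
\end{definition}

\begin{definition}
A polynomial map $f=(f_1,\dots,f_N)\colon\mathbb{A}^N\to\mathbb{A}^N$ of degree $d\geq1$ is \emph{regular} if the degree $d$ parts of $f_1,\dots,f_N$ vanish simultaneously only at the origin.
\end{definition}

Such a map extends to a nonconstant, hence finite, endomorphism of $\mathbb{P}^N$ under which the preimage of $\mathbb{A}^N$ is $\mathbb{A}^N$. So regular endomorphisms are finite. Yang and Zheng study their DML(1) property in \cite{YZa,YZb,YZc}. We give a new proof of the main result of \cite{YZb}.

\begin{theorem}[{\cite[Theorem 1.3]{YZb}}]\label{mainthm}
Suppose that a curve $C\subseteq\mathbb{A}^N$ contains infinitely many points of $\mathcal{O}_f(x)$, where $f$ is a regular endomorphism of $\mathbb{A}^N$ and $x\in\mathbb{A}^N(\mathbb{C})$. Then $C$ has normalization $\mathbb{A}^1$ or $\mathbb{G}_m$. If the normalization is $\mathbb{G}_m$, then $C$ is $f$-periodic.
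\end{theorem}

The first assertion comes from Siegel's theorem. For the second, the proof in \cite{YZb} pulls $C$ back to curves that still contain infinitely many points of the orbit, an idea from \cite[Section 8]{Xie17}, and observes that the maps between their normalizations are monomials. It then shows that a backward chain of such curves has only finitely many members. This takes Moriwaki heights and their Northcott property, a uniform bound for the number of terms in the parametrizations, and a finiteness theorem for semigroups of partial isometries that controls the exponents.

We keep the pull-back and the monomials, and need none of the later steps. Our observation is that the exponents of the monomials have only small prime factors. For a large prime $p$, Hensel's lemma therefore lets us invert all these monomials on one residue class. This gives the following statement.

\begin{proposition}\label{mainprop}
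Let $f$ be a finite endomorphism of $\mathbb{A}^N$, and let $C\subseteq\mathbb{A}^N$ be a curve with normalization $\mathbb{G}_m$ that contains infinitely many points of $\mathcal{O}_f(x)$. Then there are a subring $R\subseteq\mathbb{C}$ over which $f$, $x$ and $C$ are defined, an odd prime $p$, an embedding $R\hookrightarrow\mathbb{Z}_p$, and an $\ell\in\mathbb{N}$ such that
$$
f^{\ell}(x)\in\bigcap_{n\geq1}f^n(\mathbb{Z}_p^N).
$$
\end{proposition}

The orbit of a point in this intersection can be interpolated $p$-adically even when $f$ is ramified (Lemma \ref{interp}), and the theorem follows at once.

\begin{remark}
\begin{enumerate}
\item Regularity is used only through finiteness, and degree $1$ needs no separate treatment.
\item We bypass, and do not reprove, the statement on chains of curves \cite[Proposition 1.4]{YZb}.
\item When the normalization is $\mathbb{A}^1$, the monomials become polynomials that may have critical points, and our argument does not apply. See \cite{YZc} for results in that case.
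\end{enumerate}
\end{remark}

Section \ref{Sec2} states the three classical theorems that we use and proves the interpolation lemma. Section \ref{Sec3} contains the proofs of Proposition \ref{mainprop} and Theorem \ref{mainthm}.

\medskip
\textbf{Statement on A.I. use.} The argument was found, and this note was written, by an A.I. system.

\section{Preparations}\label{Sec2}

\subsection{Three classical theorems}

\begin{theorem}[Siegel--Lang]\label{siegel}
Let $R\subseteq\mathbb{C}$ be a finitely generated ring with fraction field $K$, and let $D\subseteq\mathbb{A}^N$ be a curve such that $D\cap R^N$ is infinite. Then $D$ is defined over $K$, and its normalization is $K$-isomorphic to an open subset of $\mathbb{P}^1_K$ whose complement has one or two geometric points.
\end{theorem}

See \cite{Lan60} and \cite[Corollary 4.11 and its proof]{Voj21}, which give genus zero and at most two points at infinity. The assertions about $K$ hold because $D$ is the Zariski closure of a set of $K$-points, and a smooth projective curve of genus zero with a $K$-point is $\mathbb{P}^1_K$.

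\begin{theorem}[Cassels \cite{Cas76}]\label{cassels}
Let $R\subseteq\mathbb{C}$ be a finitely generated ring with fraction field $K$. For infinitely many primes $p$, there is an embedding $K\hookrightarrow\mathbb{Q}_p$ that maps $R$ into $\mathbb{Z}_p$.
\end{theorem}

\begin{theorem}[Strassmann; see {\cite[Chapter 4]{Cas86}}]\label{strassmann}
A nonzero power series over $\mathbb{Q}_p$ whose coefficients tend to $0$ has only finitely many zeros in $\mathbb{Z}_p$.
\end{theorem}

\subsection{An interpolation lemma}

The next lemma is a variant of known results: the approximate interpolation theorem \cite[Theorem 11.11.3.1]{BGT16} and Xie's description of attractors in affinoid spaces \cite[Appendix A]{Xie19}. We prove it directly by adapting Poonen's argument with Mahler series \cite{Poo14}.

\begin{lemma}\label{interp}
Let $p$ be an odd prime, $A=\mathbb{Z}_p[z_1,\dots,z_N]$ and $f\in A^N$. There is an integer $k\geq1$ such that, for all $y\in\bigcap_{n\geq1}f^n(\mathbb{Z}_p^N)$ and all $h\in A$, the set $\{n\in\mathbb{N}\mid h(f^{kn}(y))=0\}$ is either finite or equal to $\mathbb{N}$.
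\end{lemma}

\begin{proof}
Let $I\subseteq A$ be the ideal of polynomials that map $\mathbb{Z}_p^N$ into $p\mathbb{Z}_p$. The ring $A/I$ is finite, since it embeds in the ring of functions $\mathbb{F}_p^N\to\mathbb{F}_p$. As $I$ is finitely generated, $A/I^2$ is finite too. The ring endomorphism $g\mapsto g\circ f$ of $A$ preserves $I$, so it acts on $A/I^2$. Every self-map of a finite set has an idempotent iterate. Hence there is a $k\geq1$ such that $\sigma(g)=g\circ f^k$ satisfies
$$
\sigma^2(g)\equiv\sigma(g)\pmod{I^2}\qquad\text{for all }g\in A.
$$
If $g_1,\dots,g_j\in I$, then each $\sigma(g_i)$ lies in $I$, and so $\prod_i\sigma^2(g_i)\equiv\prod_i\sigma(g_i)\pmod{I^{j+1}}$. Thus the additive operator $\sigma^2-\sigma$ maps $I^j$ into $I^{j+1}$ for every $j\geq0$. In particular $(\sigma^2-\sigma)^jh\in I^j$.

Put $a_j=((\sigma-1)^jh)(y)$. By hypothesis $y=f^{kj}(y_j)$ for some $y_j\in\mathbb{Z}_p^N$, so
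$$
a_j=\bigl(\sigma^j(\sigma-1)^jh\bigr)(y_j)=\bigl((\sigma^2-\sigma)^jh\bigr)(y_j)\in p^j\mathbb{Z}_p.
$$
Since $\operatorname{ord}_p(j!)\leq j/(p-1)\leq j/2$, we have $a_j/j!\to0$. Therefore
$$
F(T)=\sum_{j\geq0}\frac{a_j}{j!}\,T(T-1)\cdots(T-j+1)
$$
converges in the Gauss norm to a power series whose coefficients tend to $0$. For $n\in\mathbb{N}$, the binomial theorem gives $F(n)=\sum_j\binom{n}{j}a_j=(\sigma^nh)(y)=h(f^{kn}(y))$. Now apply Theorem \ref{strassmann}.
\end{proof}

\section{Proof of the main results}\label{Sec3}

Write $x_s=f^s(x)$ for $s\in\mathbb{N}$. These points are pairwise distinct, because the orbit is infinite.

\subsection{Proof of Proposition \ref{mainprop}}

\textbf{Step 1: the choice of $p$.} Let $P=(P_1,\dots,P_N)\in\mathbb{C}[t,t^{-1}]^N$ be the normalization map $\mathbb{G}_m\to C\subseteq\mathbb{A}^N$. Both $f$ and $P$ are finite. So each coordinate $z_i$ satisfies a monic equation over $\mathbb{C}[f_1,\dots,f_N]$, and each of $t$ and $t^{-1}$ satisfies a monic equation over $\mathbb{C}[P_1,\dots,P_N]$. Fix such equations. Let $R$ be the ring generated by the finitely many complex numbers occurring in them, in $f$, in $P$, in $x$, and in a set of generators of the ideal of $C$. Let $K$ be its fraction field.

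Since $f$ is finite, its fibres have at most $\delta$ points for some $\delta$. By Theorem \ref{cassels}, we may regard $K$ as a subfield of $\mathbb{Q}_p$ with $R\subseteq\mathbb{Z}_p$, for some prime $p>\max\{2,\delta\}$. As $\mathbb{Z}_p$ is integrally closed, the monic equations show:
\begin{enumerate}[label=(\alph*)]
\item if $z\in\mathbb{Q}_p^N$ and $f(z)\in\mathbb{Z}_p^N$, then $z\in\mathbb{Z}_p^N$;
\item if $u\in\mathbb{Q}_p^{\times}$ and $P(u)\in\mathbb{Z}_p^N$, then $u\in\mathbb{Z}_p^{\times}$.
\end{enumerate}

\medskip\noindent
\textbf{Step 2: the choice of $\ell$.} The map $P$ is defined over $K$ and is an isomorphism over the smooth locus of $C$. Infinitely many $x_s$ lie in that locus. Each of them has a unique preimage $u_s$ under $P$, and $u_s\in K^{\times}$. Since $x_s\in R^N$, we have $u_s\in\mathbb{Z}_p^{\times}$ by (b). Choose an infinite set $S$ of these indices such that the $u_s$ with $s\in S$ are all congruent modulo $p$. Fix any $\ell\in S$.

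\medskip\noindent
\textbf{Step 3: preimages of $x_\ell$.} Let $n\geq1$. We show that $x_\ell\in f^n(\mathbb{Z}_p^N)$.

The points $x_{s-n}$, for $s\in S$ and $s\geq n$, lie in $f^{-n}(C)$, which has dimension at most $1$. So some irreducible component $D$ of $f^{-n}(C)$ is a curve containing infinitely many of them, and $f^n(D)=C$. By Theorem \ref{siegel}, $D$ has a normalization $Q\colon U\to D$ over $K$, where $U\subseteq\mathbb{P}^1_K$ omits at most two geometric points. The map $f^n\colon D\to C$ lifts to a nonconstant $K$-morphism $\varphi\colon U\to\mathbb{G}_m$ of the normalizations.

As a rational function on $\mathbb{P}^1_K$, $\varphi$ has no zero or pole in $U$. So it has exactly one zero and one pole, and each is $K$-rational because it is unique. After moving them to $0$ and $\infty$, we have $U=\mathbb{G}_m$, $Q\in K[t,t^{-1}]^N$, and
\begin{equation}\label{monomial}
f^n(Q(t))=P(ct^M)\qquad\text{for some }c\in K^{\times}\text{ and }M\geq1.
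\end{equation}
Here $M$ is the degree of $f^n\colon D\to C$, which is the product of the degrees of the maps $f\colon f^i(D)\to f^{i+1}(D)$ for $0\leq i<n$. Each factor counts the points of a general fibre, so it is at most $\delta<p$. Hence $p\nmid M$.

Pick $s\in S$ with $s\geq n$ such that $x_{s-n}$ is a smooth point of $D$. Then $x_{s-n}=Q(v)$ for some $v\in K^{\times}$. By \eqref{monomial} we have $P(cv^M)=x_s$, so $cv^M=u_s$. Since $u_\ell/u_s\equiv1\pmod p$ and $p\nmid M$, Hensel's lemma gives $w\in\mathbb{Z}_p^{\times}$ with $w^M=u_\ell/u_s$. The point $z=Q(vw)\in\mathbb{Q}_p^N$ then satisfies
$$
f^n(z)=P(cv^Mw^M)=P(u_\ell)=x_\ell.
$$
Applying (a) $n$ times, we get $z\in\mathbb{Z}_p^N$. \qed

\subsection{Proof of Theorem \ref{mainthm}}

The orbit has coordinates in the ring generated by the coefficients of $f$ and the coordinates of $x$. So Theorem \ref{siegel} gives the first assertion.

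Suppose that $C$ has normalization $\mathbb{G}_m$. Since $f$ is finite, Proposition \ref{mainprop} provides $R\hookrightarrow\mathbb{Z}_p$ and $\ell$. Let $k$ be as in Lemma \ref{interp}. By the pigeonhole principle, there is an $r\geq\ell$ such that $x_{r+kn}\in C$ for infinitely many $n$. The set $\bigcap_nf^n(\mathbb{Z}_p^N)$ contains $x_\ell$ and is stable under $f$, so it contains $x_r$. Apply Lemma \ref{interp} to $y=x_r$ and to each equation of $C$ over $R$. It shows that $x_{r+kn}\in C$ for all $n\in\mathbb{N}$. These points are Zariski dense in $C$, and $f^k$ maps them into $C$. Hence $f^k(C)\subseteq C$. \qed

\begin{remark}
The same proof works for a finite endomorphism $f$ of any closed subvariety $X\subseteq\mathbb{A}^N$. Extend $f$ to a polynomial self-map of $\mathbb{A}^N$, take fibres and preimages inside $X$, and adjoin to $R$ the coefficients of generators of the ideal of $X$. The monic equations for the $z_i$ then hold on $X$, so \textup{(a)} holds for $z\in X(\mathbb{Q}_p)$. This is all that Step 3 requires.
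\end{remark}

\end{document}
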